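\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Upper bounds on domination--packing ratios]
{New upper bounds on domination--packing ratios\\ in connected subcubic and cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the domination number \(\gamma\) and the packing number
\(\rho\) of a connected subcubic graph \(G\) satisfy
\[
 3\gamma(G)\leq7\rho(G)+2,
\]
and that \(3\gamma(G)\leq7\rho(G)\) when \(G\) is not cubic. Both
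inequalities are attained. For the limsups \(c_{\mathrm{sub}}\) and
\(c_{\mathrm{cub}}\) of \(\gamma/\rho\) over connected subcubic and
connected cubic graphs with \(\rho\to\infty\), it follows that
\[
 \frac{13}{6}\leq c_{\mathrm{sub}}\leq\frac73,
 \qquad
 \frac{17}{8}\leq c_{\mathrm{cub}}\leq\frac73.
\]
The lower bounds are due to Huh and Kim. The previous upper bounds were
\(3\) and \(330/119\), respectively.
\end{abstract}

\maketitle

\section{Introduction}

We work with finite simple graphs, apart from the auxiliary multigraphs
of Section~\ref{sec:residual}. A graph is \emph{subcubic} if its degrees
are at most \(3\), and \emph{cubic} if they all equal \(3\). The open
and closed neighborhoods of a vertex \(v\) are \(N(v)\) and \(N[v]\),
and \(N[D]=\bigcup_{v\in D}N[v]\). The \emph{domination number}
\(\gamma(G)\) is the least size of a set \(D\) with \(N[D]=V(G)\). A
\emph{packing} is a set of vertices at mutual distance at least \(3\),
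and the \emph{packing number} \(\rho(G)\) is the largest size of a
packing.

One always has \(\rho(G)\leq\gamma(G)\). Reverse inequalities, up to a
constant factor, are known for many graph classes; see
\cite{BCGY,Cames,DG,GG}. For subcubic graphs, Henning, L\"owenstein, and
Rautenbach \cite{HLR} observed that
\[
 \gamma(G)\leq3\rho(G),
\]
and showed that exactly three connected graphs, among them the Petersen
graph, give equality. They conjectured that connected subcubic graphs
satisfy \(\gamma(G)\leq2\rho(G)+1\), and proved
\(\gamma(G)\leq2\rho(G)\) in the claw-free case. The factor
\(120/49\) for bipartite cubic graphs is due to G\'omez and Guti\'errez
\cite{GG}, and Guti\'errez and Paul \cite{GP} obtained
\(\gamma(G)\leq\frac74\rho(G)+\frac56\) for bridgeless claw-free cubic
graphs. Bonamy, Csik\'os, Gujgiczer, and Yuditsky \cite{BCGY} found
connected subcubic graphs with \(\rho=i\) and \(\gamma=2i+1\) for every
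\(i\geq1\).

Huh and Kim \cite{HK} recently disproved the conjectured inequality.
They introduced the constants \(c_{\mathrm{sub}}\) and
\(c_{\mathrm{cub}}\), the limsups of \(\gamma(G)/\rho(G)\) as
\(\rho(G)\to\infty\) over connected subcubic graphs and over connected
cubic graphs. Their constructions give \(c_{\mathrm{sub}}\geq13/6\) and
\(c_{\mathrm{cub}}\geq17/8\). From bounds of Kostochka and Stocker
\cite{KS} and of Goddard and Henning \cite{GH}, they also deduced
\(c_{\mathrm{cub}}\leq330/119\approx2.773\). To our knowledge, nothing
better than \(c_{\mathrm{sub}}\leq3\) was known for the other constant.
Two of their conjectures imply that the lower bounds are exact.

\begin{conjecture}[Huh--Kim {\cite[Section~5]{HK}}]\label{conj:HK}
Every connected subcubic graph \(G\) satisfies
\(6\gamma(G)\leq13\rho(G)+5\), and every connected cubic graph \(G\)
satisfies \(8\gamma(G)\leq17\rho(G)+7\).
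\end{conjecture}

Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
 \gamma(G)\leq\frac73\rho(G)+\frac23
\end{equation}
for every connected subcubic graph \(G\), and that the additive term can
be omitted if \(G\) is not cubic. In particular,
\begin{equation}\label{eq:limsup}
 c_{\mathrm{cub}}\leq c_{\mathrm{sub}}\leq\frac73.
\end{equation}
The interval known to contain \(c_{\mathrm{sub}}\) thus shrinks from
length \(5/6\) to \(1/6\), and the one for \(c_{\mathrm{cub}}\) from
about \(0.65\) to \(5/24\). We also show that the largest value of
\(\gamma/\rho\) on connected noncubic subcubic graphs is exactly
\(7/3\). We do not raise the lower bounds of Huh and Kim, and
Conjecture~\ref{conj:HK} remains open.

The proof builds a packing and a dominating set together. Extending a
packing greedily is an idea of Favaron \cite{Favaron}, and running the
induction on the vertices still to be dominated, with distances measured
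in the whole graph, is the method of \cite[Section~2]{BCGY}. The new
ingredient is a description of the minimal vertex sets on which the
ratio exceeds \(7/3\). Unless such a set is the whole graph, it has
\((\gamma,\rho)=(3,1)\) or \((5,2)\) and at most three outside
neighbors. One of these neighbors can then be added to the packing,
which pays for the removal of the set.

Section~\ref{sec:residual} sets up the induction and defines these
minimal sets, which we call cores. Section~\ref{sec:cores} determines
their parameters and bounds their boundaries. Section~\ref{sec:bound}
proves \eqref{eq:main} and gives the extremal examples, and
Section~\ref{sec:remarks} discusses the remaining gap.

\section{Residual sets, link graphs, and cores}\label{sec:residual}

We first describe the vertex sets on which the induction runs and then
record the basic properties of the minimal obstructions. A connected
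subcubic graph \(G\) is fixed. Neighbors, adjacency, and distances always
refer to \(G\).

\subsection{Residual sets and link graphs}

A set \(D\subseteq V(G)\) \emph{dominates} \(U\subseteq V(G)\) if
\(U\subseteq N[D]\); we do not require \(D\subseteq U\). Let
\(\gamma(U)\) be the least size of such a set, and let \(\rho(U)\) be
the largest size of a packing of \(G\) contained in \(U\). The
\emph{surplus} of \(U\) is
\[
 g(U)=7\rho(U)-3\gamma(U).
\]
Two vertices \emph{conflict} if their distance is at most \(2\), that
is, if a single vertex dominates both. A \emph{cluster} is a set of
pairwise conflicting vertices. We write \(K_U(v)\) for the set of
vertices of \(U\) within distance \(2\) of \(v\), and
\(K_U(P)=\bigcup_{v\in P}K_U(v)\).

\begin{definition}
A set \(U\subseteq V(G)\) is \emph{residual} if every vertex outside
\(U\) has at most two neighbors in \(U\). A vertex outside \(U\) with
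exactly two neighbors in \(U\) is a \emph{port} of \(U\). The
\emph{link graph} \(L(U)\) is the multigraph on \(U\) with a
\emph{short} edge for each edge of \(G[U]\) and a \emph{long} edge for
each port, joining the two neighbors of that port in \(U\). The ends of
an edge of \(L(U)\) are \emph{linked}.
\end{definition}

Let \(U\) be residual and \(v\in U\). A neighbor of \(v\) is
\emph{active} if it lies in \(U\) or is a port of \(U\). The active
neighbors correspond to the edges of \(L(U)\) at \(v\). We call \(v\)
\emph{deficient} in \(U\) if it has at most two active neighbors, and
\emph{full} in \(U\) if it has three neighbors in \(U\). The
\emph{components} of \(U\) are the vertex sets of the components of
\(L(U)\), and \(U\) is \emph{connected} if \(L(U)\) is.

Suppose that \(W\subseteq U\) is also residual. An edge of \(L(U)\)
between \(W\) and \(U\setminus W\) is \emph{broken} unless it is short
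and its end outside \(W\) is a port of \(W\). In passing from \(L(U)\)
to \(L(W)\), the degree of a vertex of \(W\) drops by the number of
broken edges at that vertex.

\begin{lemma}\label{lem:basic}
Let \(U\) be residual and let \(v\in U\).
\begin{enumerate}
\item Conflicting vertices of \(U\) lie in the same component. The
components are residual, and \(\gamma\), \(\rho\), and \(g\) are
additive over them.
\item If \(v\) has no active neighbor, then \(K_U(v)=\{v\}\). Otherwise
its active neighbors dominate \(K_U(v)\). If \(\ell(v)\) is the number
of long edges at \(v\), then
\begin{equation}\label{eq:size}
 |K_U(v)|\leq1+\ell(v)+\sum_{q\in N(v)\cap U}|N(q)\cap U|.
\end{equation}
\item The set \(U\setminus N[D]\) is residual for every
\(D\subseteq V(G)\). If \(P\subseteq U\) is a packing, then
\(W=U\setminus K_U(P)\) is residual, \(\rho(U)\geq|P|+\rho(W)\), and
\[
 g(U)\geq7|P|-3\gamma(K_U(P))+g(W).
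\]
\item A cluster with at least eight vertices is not dominated by two
vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Two distinct conflicting vertices of \(U\) are linked or have a common
neighbor in \(U\). This gives (a) and (b). For (c), a vertex of \(D\)
has no neighbor outside \(N[D]\), and any other vertex of \(N[D]\) has
at most two. Taking \(D=N[P]\) shows that \(W\) is residual, and every
packing in \(W\) can be added to \(P\). For (d), the cluster would be the
disjoint union of two closed neighborhoods, whose centers do not
conflict.
\end{proof}

\subsection{Cores}

\begin{definition}
A \emph{core} is an inclusion-minimal residual set with negative
surplus. The \emph{type} of a core \(Q\) is \((\gamma(Q),\rho(Q))\).
\end{definition}

Thus every residual proper subset of a core has nonnegative surplus. In
particular, if such a subset is a cluster, then it is dominated by two
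vertices and has at most seven elements.

\begin{lemma}\label{lem:core}
Let \(Q\) be a core.
\begin{enumerate}
\item If \(P\subseteq Q\) is a packing of size \(1\), \(2\), or \(3\),
then \(\gamma(K_Q(P))\) is at least \(3\), \(5\), or \(8\),
respectively.
\item The link graph \(L(Q)\) is connected, simple, and cubic, and
\(g(Q)\geq-2\). In particular, \(|Q|\) is even, and every vertex outside
\(Q\) with a neighbor in \(Q\) is a port.
\item Each port of \(Q\) belongs to a set of \(\gamma(Q)\) vertices that
dominates \(Q\).
\item If a port \(s\) is adjacent to no other port of \(Q\), then
\(Q\cup\{s\}\) contains a packing of size \(\rho(Q)+1\).
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic}(c) and minimality give
\(0>g(Q)\geq7|P|-3\gamma(K_Q(P))\) for every nonempty packing
\(P\subseteq Q\). This proves (a), and taking \(|P|=1\) gives
\(g(Q)\geq-2\). Connectedness follows from additivity. If \(a\) were
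deficient or incident with parallel edges, two vertices would dominate
\(K_Q(a)\). This proves (b).

For (c), let \(a\in Q\) be a neighbor of the port \(s\), and put
\(W=Q\setminus K_Q(a)\). Adding \(N(a)\) to a smallest set dominating
\(W\) gives a set \(D\ni s\) that dominates \(Q\), with
\[
 3|D|\leq9+7\rho(W)\leq7\rho(Q)+2<3\gamma(Q)+3.
\]

For (d), the set \(Q\cup\{s\}\) is residual, and hence so is
\(W=Q\setminus K_Q(s)\). A neighbor of \(s\) outside \(Q\) has no
neighbor in \(Q\), so the two neighbors of \(s\) in \(Q\) dominate
\(K_Q(s)\). Therefore
\[
 7\rho(W)\geq3\gamma(W)\geq3\gamma(Q)-6>7\rho(Q)-6.
\]
Thus \(\rho(W)=\rho(Q)\), and we add \(s\) to a largest packing in
\(W\).
\end{proof}

\section{Cores with a port}\label{sec:cores}

In this section \(Q\) is a core, and we abbreviate \(K_Q\) to \(K\). We
show that a core with a port has one of two types and has at most three
ports.

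\subsection{The exit lemma}

Putting a first vertex in the packing costs three dominating vertices.
If two further vertices could be added at a cost of two each, the ratio
would return to \(7/3\), which Lemma~\ref{lem:core}(a) forbids. The next
lemma lists situations in which this forces a component to be small.

\begin{lemma}\label{lem:exit}
Let \(a\in Q\) and \(K(a)\subseteq Z\subseteq Q\), where
\(U=Q\setminus Z\) is residual. Let \(D\) be a set of three vertices,
disjoint from \(U\), that dominates \(Z\). Suppose that \(w\in U\)
satisfies one of the following.
\begin{enumerate}
\item Both \(w\) and another vertex \(w'\) are deficient in \(U\).
\item The vertex \(w\) is deficient in \(U\), and some \(p\in D\) is a
port of \(U\).
\item The vertex \(w\) is adjacent to a port \(p\in D\) of \(U\), and
\(D\setminus\{p\}\) dominates \(Z\setminus\{p\}\).
\end{enumerate}
Then \(K_U(w)\) is a component of \(U\). In particular, the component
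containing \(w\) is dominated by three vertices.
\end{lemma}

\begin{proof}
The words active, full, and linked refer to \(U\). Call a vertex of
\(U\) \emph{marked} if it is deficient in \(U\) or has a neighbor in
\(D\). No marked vertex is full.

Let \(x\) be marked, and let \(A(x)\) be the set of its active neighbors
outside \(D\), so that \(|A(x)|\leq2\). The set
\(Z\cup K_U(x)\) contains \(K(\{a,x\})\), so dominating it takes at
least five vertices. By Lemma~\ref{lem:basic}(b), it follows that
\(|A(x)|=2\) and that \(D\cup A(x)\) dominates \(Z\cup K_U(x)\). If
\(x\) is not deficient, its third active neighbor is a port in \(D\),
and we call the other neighbor of this port in \(U\) the \emph{partner}
of \(x\). Partnership is symmetric, and deficient vertices have no
partner.

Put \(W=U\setminus K_U(x)\). We use the following observation.
\begin{itemize}
\item[\((*)\)] If a set \(D'\) of at most five vertices dominates
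\(Z\cup K_U(x)\), then no vertex \(t\in W\) is deficient in \(W\) or has
a neighbor in \(D'\).
\end{itemize}
Indeed, otherwise two more vertices would extend \(D'\) to a set
dominating \(K(\{a,x,t\})\), contrary to Lemma~\ref{lem:core}(a). In
particular, \(K_U(x)\) contains every marked vertex.

An \emph{exit} of \(K_U(x)\) is a vertex of this set that is linked to a
vertex of \(W\). By \((*)\) no edge is broken, so an exit \(r\) has two
neighbors in \(W\). Its third neighbor \(y\) must be adjacent to \(x\).
If \(y\in D\), then \(r\) is the partner of \(x\). Otherwise write
\(A(x)=\{y,y^*\}\). By \((*)\), the set \(D\cup\{r,y^*\}\) does not
dominate \(Z\cup K_U(x)\). Hence
\begin{equation}\label{eq:anchor}
 N(y)=\{x,r,r'\}
 \quad\text{for some}\quad
 r'\in U\setminus N[D\cup\{y^*\}],
\end{equation}
and \(y\in U\) because \(U\) is residual. In this case we call \(y\) the
\emph{anchor} of \(r\); both \(r\) and \(y\) are full.

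Inside \(K_U(x)\), an exit is linked only to its anchor, or only to
\(x\) if it is the partner of \(x\). Thus a marked vertex \(x'\neq x\)
is linked to no exit, and it can itself be an exit only if it is the
partner of \(x\). If it is not an exit, then
\(K_U(x')\subseteq K_U(x)\).

We must show that \(K_U(w)\) has no exit. In case (a), the preceding
paragraph gives \(K_U(w)=K_U(w')\). Suppose that \(r\) is an exit of
this set. Its anchor \(y\) is adjacent to both \(w\) and \(w'\). Writing
\(A(w)=\{y,y^*\}\), we obtain \(w'\notin N[y^*]\) from
\eqref{eq:anchor}. Hence \(y^*\) is not an anchor, and \(r\) is the only
exit. Let \(u\) be the other end of the edge of \(L(U)\) at \(w\) that
corresponds to \(y^*\). Then \(u\notin N[y]=\{y,w,w',r\}\). Consequently
\(K_U(u)\subseteq K_U(w)\), and \(u\) does not conflict with \(r\). The
seven vertices of \(D\cup\{y^*\}\cup N(r)\) now dominate
\(K(\{a,u,r\})\), a contradiction.

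In cases (b) and (c), let \(x,x'\) be the neighbors of \(p\) in \(U\).
In case (b), \(w\) has no partner, so \(K_U(x)=K_U(w)=K_U(x')\), and
neither \(x\) nor \(x'\) is an exit of this set. In case (c), the set
\((D\setminus\{p\})\cup\{x'\}\cup A(x)\) dominates \(Z\cup K_U(x)\), so
\(x'\) is not an exit of \(K_U(x)\) by \((*)\). By symmetry we reach the
same conclusion as in case (b). In both cases an exit would have an
anchor adjacent to \(x\) and \(x'\). Then \(r'=x'\in N[D]\) in
\eqref{eq:anchor}, a contradiction.
\end{proof}

\subsection{The two types}

Call a component \emph{large} if its domination number is at least
\(7\).

\begin{lemma}\label{lem:large}
Let \(av\) be a long edge of \(L(Q)\), and put \(U=Q\setminus K(a)\). No
large component of \(U\) contains a vertex that is deficient in \(U\) or
is linked to \(v\) in \(L(Q)\).
\end{lemma}

\begin{proof}
Let \(q,q_1\) be the neighbors of \(a\) other than the port of \(av\),
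and put \(D=\{v,q,q_1\}\). The vertices \(q,q_1\) dominate
\(K(a)\setminus\{v\}\), so Lemma~\ref{lem:core}(a) gives
\(v\notin N[q]\cup N[q_1]\).

Suppose that a large component \(C\) contains such a vertex \(w\). If
\(w\) is not deficient, then \(v\) is a port of \(U\) adjacent to \(w\),
contrary to Lemma~\ref{lem:exit}(c). So \(w\) is deficient, and by
Lemma~\ref{lem:exit}(a) it is the only deficient vertex of \(U\). It has
degree \(2\) in \(L(U)\), since otherwise four vertices would dominate
\(K(\{a,w\})\). Hence \(|U|\) and \(|K(a)|\) are odd, and there is
exactly one broken edge, say \(zw\) with \(z\in K(a)\).

Assume first that \(K(a)\) contains no port of \(U\). Then \(zw\) is the
only edge of \(L(Q)\) leaving \(K(a)\). If \(x,y\in K(a)\) do not
conflict, then \(D\cup\{w\}\) dominates \(K(\{x,y\})\). If instead
\(K(a)\) is a cluster, then it is dominated by the two neighbors of
\(z\) that do not correspond to the edge \(zw\). Both outcomes
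contradict Lemma~\ref{lem:core}(a).

Hence some \(r\in K(a)\) is a port of \(U\). By
Lemma~\ref{lem:exit}(b), no three vertices outside \(U\) that include
\(r\) dominate \(K(a)\). In particular \(r\neq v\), and we may assume
that the third neighbor of \(r\) is \(q\). As \(\{v,r,q_1\}\) does not
dominate \(K(a)\), we have \(N(q)=\{a,r,r'\}\) with
\(r'\in Q\setminus N[q_1]\). So \(q\) lies in \(Q\) and is full in
\(Q\). In the same way, every port of \(U\) in \(K(a)\) is adjacent to a
full neighbor of \(a\).

The set \(K(a)\) is larger than \(\{a,v,q,r,r'\}\), which is dominated
by two vertices. By parity it has seven elements, and so \(q_1\in Q\).
Since \(q_1\) is neither equal nor adjacent to any of \(v,q,r,r'\),
there is a vertex \(r_1\) with
\[
 N(q_1)\cap Q=\{a,r_1\},
 \qquad
 K(a)=\{a,v,q,r,r',q_1,r_1\}.
\]
Thus \(r'\) is the only other possible port of \(U\) in \(K(a)\).

Put \(Z=K(a)\setminus\{r\}\). We claim that \(K(x)\subseteq Z\) for some
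\(x\in\{q_1,v\}\). Note that \(q\) is the only vertex of \(Z\) linked to
\(r\). If \(z\notin\{q_1,r_1\}\), then no edge of \(L(Q)\) at \(q_1\),
\(a\), or \(r_1\) leaves \(Z\), and so \(K(q_1)\subseteq Z\). Suppose
that \(z\in\{q_1,r_1\}\). Then no edge at \(v\) leaves \(Z\), and the
neighbors of \(v\) in \(Q\) are among \(r'\) and \(r_1\). If \(r'\) is
adjacent to \(v\), it is not a port of \(U\), and no edge at \(r'\)
leaves \(Z\). Hence \(K(v)\subseteq Z\) unless \(r_1\) is adjacent to
both \(v\) and \(w\). In that event \(q\) and \(r_1\) dominate
\(Z\cup\{w\}\supseteq K(v)\), which is impossible. This proves the
claim.

The set \(Q\setminus Z=U\cup\{r\}\) is residual, and both \(r\) and
\(w\) are deficient in it. Apply Lemma~\ref{lem:exit}(a) with \(x\) in
place of \(a\). The component of \(U\cup\{r\}\) containing \(w\) is
dominated by three vertices. It contains \(C\), a contradiction.
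\end{proof}

\begin{proposition}\label{prop:types}
A core with a port has type \((3,1)\) or \((5,2)\).
\end{proposition}

\begin{proof}
Let \(av\) be a long edge of \(L(Q)\), and put \(U=Q\setminus K(a)\).
Suppose that \(U\) has a large component \(C\). By
Lemma~\ref{lem:large}, no vertex of \(C\) is linked to \(v\), and every
edge of \(L(Q)\) leaving \(C\) is a short edge to a port of \(U\). There
is at least one such edge, since \(Q\) is connected.

Consider any port \(r\) reached in this way. It has two neighbors in
\(C\), and its third neighbor \(q\) is adjacent to \(a\). We have
\(q\in Q\), since otherwise \(ar\) would be a long edge violating
Lemma~\ref{lem:large}. Also \(v\notin N[q]\), since otherwise two
vertices would dominate \(K(a)\). Hence \(r\notin K(v)\). As this holds
for every such port, \(C\) is disjoint from \(K(v)\).

Fix one such pair \(r,q\). The set \(C\cup\{r\}\) lies in a large
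component \(C'\) of \(U'=Q\setminus K(v)\). If \(q\in U'\), then \(q\)
is a vertex of \(C'\) linked to \(a\). If \(q\in K(v)\), then \(q\) and
\(v\) have a common neighbor, which is neither \(a\) nor \(r\). In this
case \(r\) is the only neighbor of \(q\) in \(U'\), and so \(r\) is
deficient in \(U'\). Both cases contradict Lemma~\ref{lem:large} with
\(a\) and \(v\) interchanged.

Thus every component of \(U\) has domination number at most \(6\). The
components have nonnegative surplus, and \(g(U)\leq g(Q)+2\leq1\). The
only solution of \(7\rho-3\gamma\in\{0,1\}\) with \(1\leq\gamma\leq6\)
is \((\gamma,\rho)=(2,1)\), which has surplus \(1\). Hence
\(\gamma(U)\leq2\) and \(\gamma(Q)\leq5\). The result now follows from
\(-2\leq g(Q)<0\).
\end{proof}

\subsection{The number of ports}

\begin{lemma}\label{lem:31}
A core of type \((3,1)\) has at most two ports.
\end{lemma}

\begin{proof}
Suppose that \(Q\) has \(m\geq1\) ports. Since \(Q\) is a cluster,
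\(K(x)=Q\) for all \(x\in Q\). Applying \eqref{eq:size} to an end of a
long edge gives \(|Q|\leq8\). Any two vertices of \(Q\) are dominated by
one vertex, so \(|Q|\in\{6,8\}\).

If \(|Q|=6\), then no vertex is full, as a full vertex would leave only
two vertices undominated. By \eqref{eq:size}, each vertex then meets
exactly one long edge. So \(G[Q]\) is a hexagon or two triangles, and
\(\gamma(Q)\leq2\), a contradiction.

If \(|Q|=8\), then \eqref{eq:size} shows that the long edges form a
matching, that each of their \(2m\) ends has two full neighbors, and
that a full vertex is adjacent to at most two such ends. Hence
\(4m\leq2(8-2m)\), that is, \(m\leq2\).
\end{proof}

\begin{lemma}\label{lem:matching}
In a core of type \((5,2)\), the long edges form a matching.
\end{lemma}

\begin{proof}
Suppose that \(av\) and \(av'\) are long edges, with ports \(s\) and
\(s'\). The vertices \(v,v'\) do not conflict, since otherwise two
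vertices would dominate \(K(a)\). If the third edge at \(a\) were long,
the three vertices linked to \(a\) would therefore form a packing. So it
is a short edge \(aq\).

Since \(\rho(Q)=2\), we have \(Q=K(v)\cup K(v')\). The four vertices of
\(D=(N(v)\cup N(v'))\setminus\{s,s'\}\) dominate \(Q\setminus\{a\}\), so
they do not dominate \(a\). Hence \(q\notin D\), and \(q\) has a
neighbor \(r\in D\), say \(r\in N(v)\). The set
\((D\setminus\{r\})\cup\{q\}\) dominates \(a,q,r,v\) but not all of
\(Q\). It follows that \(r\in Q\) and
\[
 N(r)=\{v,q,t\}
 \quad\text{for some}\quad
 t\in Q\setminus\bigl(N[q]\cup K(v')\bigr).
\]
The vertices \(r\) and \(s'\) dominate \(\{a,v,v',q,r\}\), so \(K(a)\)
has a sixth vertex \(r'\), and
\[
 N(q)=\{a,r,r'\},
 \qquad
 K(a)=\{a,v,v',q,r,r'\}.
\]
In particular, every vertex with two long edges has a full neighbor in
\(Q\).

The set \(C=Q\setminus K(a)\) is a residual cluster of even size, so
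\(|C|\leq6\). It contains \(t\), which is deficient in \(C\). The
vertices \(q\) and \(r\) dominate \(t\) and \(K(a)\setminus\{v'\}\), and
hence
\begin{equation}\label{eq:three}
 \gamma\bigl((C\setminus\{t\})\cup\{v'\}\bigr)\geq3.
\end{equation}
As \(v'\) is not linked to any of \(v,q,r,t\), it is linked to a vertex
of \(C\setminus\{t\}\). One vertex dominates this linked pair, so
\eqref{eq:three} forces \(|C|=6\).

By \eqref{eq:size}, a vertex of \(C\) with fewer than two neighbors in
\(C\) has two long edges in \(L(C)\) and one neighbor that is full in
\(C\). In particular, each deficient vertex of \(C\) has two neighbors
in \(C\). Let \(t_1,t_2\) be those of \(t\); they dominate \(C\). We
note the following.
\begin{itemize}
\item[\((**)\)] If \(y\in C\setminus\{t\}\) has at least two neighbors
in \(C\), then \(y\) and one further vertex dominate
\(C\setminus\{t\}\).
\end{itemize}
This is clear if \(y\in\{t_1,t_2\}\). Otherwise \(y\) leaves at most two
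vertices of \(C\setminus\{t\}\) undominated, and these conflict.

Suppose that \(v'\) has a neighbor \(x\in C\). By \eqref{eq:three} and
\((**)\), \(x\) has only one neighbor in \(C\). So \(x\) is not
deficient in \(C\), and \(v'\) has a second neighbor \(x'\in C\), to
which the same applies. Since \(t\notin K(v')\), we can write
\(C=\{t,t_1,t_2,x,x',c\}\). Each of \(x,x',c\) is adjacent to \(t_1\) or
\(t_2\). If \(x\) and \(x'\) were adjacent to the same \(t_i\), then
\(t_i\) would not conflict with \(c\). So each of \(t_1,t_2\) is
adjacent to exactly one of \(x,x'\) and is full in \(C\). One of them is
adjacent to \(c\), and then the third neighbor of the other must also be
\(c\). Now \(\{v',c\}\) contradicts \eqref{eq:three}.

Thus \(v'\) is linked to \(C\) by a long edge. Having two long edges, it
has a full neighbor in \(Q\), which can only be \(r'\). Write
\(N(r')=\{q,v',y\}\). The vertex \(y\) is none of \(a,r,v,t\), so it
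lies in \(C\setminus\{t\}\), and it is deficient in \(C\). By \((**)\),
the vertices \(r,s',y\) and one further vertex dominate \(Q\), a
contradiction.
\end{proof}

The next proof uses two classical results. McCuaig and Shepherd
\cite{MS} showed that a connected graph of order \(n\geq8\) and minimum
degree at least \(2\) has domination number at most \(2n/5\). Erd\H{o}s
\cite{Erdos} showed that a triangle-free graph of order \(n\) with at
least \(\lfloor(n-1)^2/4\rfloor+2\) edges is bipartite.

\begin{lemma}\label{lem:52}
A core of type \((5,2)\) with a port has \(14\) vertices and at most
three ports.
\end{lemma}

\begin{proof}
We first note that \(Q\) is not the union of two residual clusters,
since each would be dominated by two vertices.

By Lemma~\ref{lem:matching}, the graph \(G[Q]\) has minimum degree at
least \(2\). Each component of \(G[Q]\) is therefore a residual set with
at least three vertices, and each vertex conflicts with at most one
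vertex of \(Q\) outside its own component. If there were three or more
components, or two components of which one is not a cluster, we could
greedily choose a packing of size \(3\). Hence \(G[Q]\) is connected.

A graph without isolated vertices is dominated by at most half of its
vertices, so \(|Q|\geq10\). The theorem of McCuaig and Shepherd then
gives \(|Q|\geq13\). If \(a\) is an end of a long edge, then
\(|K(a)|\leq8\), and the residual cluster \(Q\setminus K(a)\) has at
most seven vertices. As \(|Q|\) is even, \(|Q|=14\).

Suppose that \(Q\) has \(m\geq4\) ports. Summing \eqref{eq:size} gives
\[
 \sum_{x\in Q}|K(x)|\leq14+2m+4\cdot2m+9(14-2m)=140-8m\leq108.
\]
The nonconflicting pairs therefore form a triangle-free graph on \(Q\)
with at least \((196-108)/2=44\) edges. By the theorem of Erd\H{o}s,
\(Q\) splits into two clusters \(C_1,C_2\). Since
\(44\leq|C_1||C_2|\leq49\), each has at least five vertices, and at most
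five pairs in \(C_1\times C_2\) conflict.

If a vertex of \(C_2\) had three neighbors in \(C_1\), then every other
vertex of \(C_2\) would be adjacent to one of these three. This would
give at least seven conflicting pairs in \(C_1\times C_2\). Hence
\(C_1\) is residual, and so is \(C_2\) by symmetry, a contradiction.
\end{proof}

\section{The upper bound}\label{sec:bound}

We now remove cores one at a time, gaining a packing vertex at a port of
each.

\subsection{Removing a core}

\begin{proposition}\label{prop:removal}
Let \(T\) be a connected residual set with \(g(T)<0\). Then either \(T\)
is a core, or \(T=V(G)\), the graph \(G\) is cubic, and
\(g(T)\geq-2\).
\end{proposition}

\begin{proof}
Let \(T\) be an inclusion-minimal counterexample. It properly contains a
core, and each of its connected residual proper subsets with negative
surplus is a core. Call a port of a core \(Q\subseteq T\) \emph{live} if
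it lies in \(T\). As \(T\) is residual, any other port of \(Q\) has no
neighbor in \(T\setminus Q\). As \(T\) is connected, \(Q\) has a live
port, so the results of Section~\ref{sec:cores} apply to \(Q\).

Choose a core \(Q\subseteq T\) with the least number \(j\) of live
ports, of type \((3,1)\) if possible. Lemmas~\ref{lem:31}
and~\ref{lem:52} give \(1\leq j\leq3\). They also show that if \(Q\) has
type \((5,2)\) and \(j\geq2\), then \(T\) contains no core of type
\((3,1)\).

Suppose first that every live port of \(Q\) is adjacent to another port
of \(Q\). That port is also live, so \(j=2\) and
\(T=Q\cup\{s,s'\}\) for two adjacent ports \(s,s'\).
Lemma~\ref{lem:core}(c) gives \(\gamma(T)=\gamma(Q)\), and hence
\(g(T)\geq g(Q)\geq-2\). If \(Q\) has no other port, then \(T=V(G)\) and
\(G\) is cubic, so \(T\) is not a counterexample. Otherwise \(Q\) has
type \((5,2)\) and \(|T|=16\), and \(g(T)<0\) forces \(\rho(T)=2\). Let
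\(a\in Q\) be a neighbor of the third port. Then \(|K_T(a)|\leq8\), so
\(T\setminus K_T(a)\) is a residual cluster with at least eight
vertices. By Lemma~\ref{lem:basic}(d) it has negative surplus, and so it
contains a core of type \((3,1)\), a contradiction.

We may therefore label the live ports \(s_1,\dots,s_j\) so that \(s_1\)
is adjacent to no other port of \(Q\). Let \(z_i\) be the neighbor of
\(s_i\) outside \(Q\), with \(z_i=s_i\) if there is none. Put
\[
 D=\{z_1,s_2,\dots,s_j\},
 \qquad
 T'=T\setminus(Q\cup N[D]).
\]
No vertex of \(Q\) has a neighbor in \(T'\), so \(T'\) is residual by
Lemma~\ref{lem:basic}(c). No vertex of \(Q\cup\{s_1\}\) conflicts with a
vertex of \(T'\), so Lemma~\ref{lem:core}(d) gives
\(\rho(T)\geq\rho(Q)+1+\rho(T')\). Writing
\(\delta=\gamma(T)-\gamma(Q)-\gamma(T')\), we obtain
\begin{equation}\label{eq:balance}
 g(T)\geq g(Q)+g(T')+7-3\delta.
\end{equation}
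To dominate \(T\), it suffices to add \(D\) to sets dominating \(Q\) and
\(T'\). If \(j\geq2\), Lemma~\ref{lem:core}(c) lets us take \(s_2\) in
the set for \(Q\). Hence \(\delta\leq1\) if \(j\leq2\), and
\(\delta\leq2\) if \(j=3\).

Call a component of \(T'\) \emph{negative} if its surplus is negative.
Such a component is a core, and it has at least \(j\) live ports. These
ports lie in \(T\setminus T'\) and have neighbors in \(T'\), so they
belong to
\[
 \bigl(N(z_1)\setminus\{s_1\}\bigr)\cap T
 \quad\text{or to}\quad
 \{z_2,\dots,z_j\}.
\]
There are at most \(j+1\) such ports in all, and no vertex is a port of
two components. Thus there are at most two negative components if
\(j=1\), and at most one if \(j\geq2\). We distinguish three cases.

If \(j\leq2\) and there is at most one negative component, then
\eqref{eq:balance} gives \(g(T)\geq-2-2+7-3=0\).

If \(j=1\) and there are two negative components, then the three
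neighbors of \(z_1\) are the live ports of these components and of
\(Q\). By Lemma~\ref{lem:core}(c), we can dominate each of the three
cores optimally using its live port. This also dominates \(N[z_1]\), so
\(\delta\leq0\) and \(g(T)\geq-2-4+7>0\).

If \(j=3\), then every core in \(T\) has type \((5,2)\) and surplus
\(-1\). If there is no negative component, then
\(g(T)\geq-1+7-6=0\). Otherwise the negative component has \(z_2\) or
\(z_3\) as a port, say \(z_3\). Dominate it optimally using \(z_3\), and
dominate \(Q\) optimally using \(s_2\). Then \(N[s_3]\) is already
dominated, so \(\delta\leq1\) and \(g(T)\geq-1-1+7-3>0\).

Each case contradicts \(g(T)<0\).
\end{proof}

\subsection{The main theorem and its sharpness}

The noncubic extremal example comes from the construction of Huh and
Kim \cite{HK}. Their seed graph \(B\) is the cycle
\(b_1b_2\cdots b_9b_1\) with the chords \(b_2b_6\), \(b_3b_8\),
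\(b_4b_7\), and \(b_5b_9\). Let \(F\) consist of two copies of \(B\), a
vertex \(z\) adjacent to both copies of \(b_1\), and a leaf \(y\)
adjacent to \(z\).

\begin{theorem}\label{thm:main}
Every connected subcubic graph \(G\) satisfies
\[
 3\gamma(G)\leq7\rho(G)+2.
\]
If \(G\) is not cubic, then
\[
 3\gamma(G)\leq7\rho(G).
\]
Equality holds in the first inequality for the Petersen graph, and in
the second for \(F\). Consequently,
\(c_{\mathrm{cub}}\leq c_{\mathrm{sub}}\leq7/3\).
\end{theorem}

\begin{proof}
The set \(V(G)\) is residual, with link graph \(G\). If \(g(V(G))<0\),
then Proposition~\ref{prop:removal} and Lemma~\ref{lem:core}(b) show
that \(G\) is cubic and that \(g(V(G))\geq-2\). This proves both
inequalities, and the bound on the limsups follows.

The Petersen graph has \(\gamma=3\) and \(\rho=1\). In \(F\), each copy
of \(\{b_2,\dots,b_9\}\) is a cluster, and the remaining vertices form
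the cluster \(N[z]\). Hence \(\rho(F)\leq3\). By
Lemma~\ref{lem:basic}(d), a dominating set contains at least three
vertices of each copy of \(B\). It also contains \(y\) or \(z\), so
\(\gamma(F)\geq7\). The second inequality now forces \(\gamma(F)=7\) and
\(\rho(F)=3\).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} and the constructions of \cite{HK} give
\[
 \frac{13}{6}\leq c_{\mathrm{sub}}\leq\frac73,
 \qquad
 \frac{17}{8}\leq c_{\mathrm{cub}}\leq\frac73.
\]
The theorem also shows that the inequality \(\gamma\leq2\rho+1\) of
Henning, L\"owenstein, and Rautenbach holds for connected subcubic
graphs with \(\rho\leq3\), and for the noncubic ones with
\(\rho\leq5\). By the examples of \cite{BCGY}, the largest domination
numbers for \(\rho=1,2,3\) are therefore exactly \(3,5,7\).

If connectedness is weakened to the absence of cubic components, then
\(7/3\) is the exact asymptotic constant, as disjoint copies of \(F\)
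show. For connected graphs we have not determined the constants, and an
induction over all connected residual sets cannot reach the value
\(13/6\) of Conjecture~\ref{conj:HK}.

To see this, let \(R\) be the connector of \cite{HK} obtained from
\(K_4\) by subdividing the three edges at one vertex with
\(p_1,p_2,p_3\). Take \(t\geq2\) copies of \(R\) in cyclic order, and
join \(p_2\) in each copy to \(p_3\) in the next. Join each \(p_1\)
through a new vertex to the leaf of its own copy of \(F\). The set \(U\)
of all vertices other than the \(t\) new ones is residual and connected.
Each copy of \(R\) is a cluster, and dominating its four original
vertices takes two vertices of that copy. Hence \(\rho(U)\leq4t\) and
\(\gamma(U)\geq9t\). Any bound below \(9/4\) must therefore use more
about the deleted vertices than the fact that they leave a residual set.

\end{document}
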